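\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\numberwithin{equation}{section}

\begin{document}

\title[Linearization with prescribed support]{Nonnegative and strictly positive linearization of orthogonal polynomials with prescribed support}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Orthogonal polynomials with nonnegative linearization of products induce a polynomial hypergroup, and the support of their orthogonalization measure is the reduced dual of this hypergroup. In the familiar examples, the support consists of at most two intervals and a countable set. We ask which sets can occur at all. We show that a compact set $K\subseteq\mathbb{R}$ of positive logarithmic capacity is such a support if and only if every neighborhood of $\max K$ contains uncountably many points of $K$. This condition is sufficient without any assumption on the capacity, and all linearization coefficients can then be made strictly positive. In particular, every perfect compact set occurs. For the essential support, we obtain a characterization among all compact sets: a nonempty compact set occurs if and only if it satisfies the same condition or has capacity zero.
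\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

An orthogonal polynomial sequence satisfies `nonnegative linearization of products' if the product of any two of its members has nonnegative coefficients w.r.t. the sequence. This property turns $\mathbb{N}_0$ into a hypergroup, with a convolution, an $\ell^1$-algebra and a Fourier transform \cite{La83}. The orthogonalization measure $\mu$ becomes the Plancherel measure, and $\supp\mu$ takes the place of the dual group.

Much of the literature asks whether a \emph{given} sequence has this property. Gasper \cite{Ga70} found the exact parameter region for the Jacobi polynomials, and Kahler \cite{Ka21} showed that the same region is the answer for the generalized Chebyshev polynomials. Askey \cite{As70}, Szwarc \cite{Sz92} and M\l{}otkowski and Szwarc \cite{MS01} gave sufficient criteria in terms of the recurrence coefficients. All of this concerns sequences with very regular coefficients, and it says little about the class as a whole.

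We consider the inverse problem: \emph{which compact sets carry orthogonal polynomials with nonnegative linearization of products?} The property consists of infinitely many polynomial inequalities, so one might expect restrictions on the number, size or position of the gaps of the support. There are none. For sets of positive capacity, the only restriction is that the set must be uncountable near its right endpoint (Theorem~\ref{thm:support}). Thus every Cantor set and every finite union of nondegenerate compact intervals is the reduced dual of a polynomial hypergroup. On the other hand,
\begin{equation}\label{eq:example}
[-1,0]\cup\{1-1/n:n\in\mathbb{N}\}\cup\{1\}
\end{equation}
is not, although its mirror image is. We also determine all possible essential supports (Theorem~\ref{thm:essential}).

\subsection{Underlying setting}

Let $\mu$ be a probability measure on $\mathbb{R}$ with compact infinite support. Its monic orthogonal polynomials satisfy
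\begin{equation}\label{eq:recurrence}
xP_n(x)=P_{n+1}(x)+\beta_nP_n(x)+\gamma_nP_{n-1}(x)
\end{equation}
with $P_{-1}=0$ and $\gamma_n>0$ $(n\in\mathbb{N})$; we refer to \cite{Ch78} for standard facts. The linearization coefficients are defined by
\begin{equation*}
P_l(x)P_m(x)=\sum_{n=|l-m|}^{l+m}g(l,m;n)P_n(x).
\end{equation*}
We say that $\mu$ has \emph{nonnegative} (\emph{strictly positive}) \emph{linearization} if all of these numbers are nonnegative (positive). The signs are not affected by normalizing the polynomials at a point $\geq\max\supp\mu$, as is done in hypergroup theory. Since $g(l,m;n)$ has the sign of $\int P_lP_mP_n\,\mathrm{d}\mu$, it suffices to consider $l\leq m\leq n$. If $J$ is the tridiagonal matrix with rows $(\gamma_n,\beta_n,1)$, then \eqref{eq:recurrence} gives
\begin{equation}\label{eq:matrixentry}
g(l,m;n)=P_l(J)_{m,n}.
\end{equation}

For a compact set $K\subseteq\mathbb{R}$, let $K'$ be the set of its limit points; $(\supp\mu)'$ is the \emph{essential support} of $\mu$. Let $K^*$ be the set of \emph{condensation points}, i.e., of the points all of whose neighborhoods contain uncountably many points of $K$. By the Cantor--Bendixson theorem, $K^*$ is compact without isolated points and $K\setminus K^*$ is countable.

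We need three facts about the logarithmic capacity \cite[Chapter 5]{Ra95}.
\begin{itemize}
\item Countable compact sets have capacity zero.
\item Every monic polynomial $Q$ of degree $n$ satisfies $\max_K|Q|\geq(\capa K)^n$.
\item If $K$ is infinite and $\capa K=0$, then the Fekete polynomials $q_p$ satisfy $\max_K|q_p|^{1/p}\to0$. Here $q_p$ is monic of degree $p$ and has $p$ distinct zeros in $K$.
\end{itemize}

\subsection{Previous results and outline of the paper}

It is known that a measure with nonnegative linearization has no mass at the right endpoint of its support (see \cite{Sz95,Sz05}), so this endpoint is a limit point. This does not exclude \eqref{eq:example}. Countable supports occur for the little $q$-Legendre polynomials \cite{Ko95} and for the classes in \cite{MS01}. Kahler and Szwarc \cite{KS25} related the shape of the dual to the Haar measure and studied examples where the dual is discrete or consists of two intervals; see also \cite{KO26}. We are not aware of an earlier example on a Cantor set or on an arbitrarily prescribed union of intervals.

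In Section~\ref{sec:main}, we state the main results and prove necessity via the limit distribution of the zeros. For sufficiency, we build a Jacobi matrix from weakly coupled finite blocks with prescribed eigenvalues. Section~\ref{sec:tools} provides the tools, Section~\ref{sec:construction} contains the construction, and the appendix treats essential supports of capacity zero. Hierarchical weak coupling is a familiar way of prescribing spectra \cite{Po83}, and the principle that a high power of one polynomial can absorb the signs of another goes back to P\'olya (cf. \cite{DA03}). We do not use results from these sources.

Our results have two limitations. The measures we construct are purely atomic, and we do not determine which sets of capacity zero with $\max K\notin K^*$ are full, rather than essential, supports.

\section{Supports of polynomial hypergroups: main results and necessity}\label{sec:main}

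\begin{theorem}\label{thm:support}
Let $K\subseteq\mathbb{R}$ be compact with $\capa K>0$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $K$ is the support of a measure with nonnegative linearization.
\item[\rm(ii)] $K$ is the support of a measure with strictly positive linearization.
\item[\rm(iii)] $\max K$ is a condensation point of $K$.
\end{enumerate}
The implication ``{\rm(iii)} $\Rightarrow$ {\rm(ii)}'' also holds if $\capa K=0$.
\end{theorem}

\begin{corollary}
Every nonempty compact subset of $\mathbb{R}$ without isolated points is the support of the Plancherel measure of a polynomial hypergroup.
\end{corollary}

\begin{theorem}\label{thm:essential}
Let $\Lambda\subseteq\mathbb{R}$ be nonempty and compact. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\Lambda$ is the essential support of a compactly supported measure with nonnegative linearization.
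\item[\rm(ii)] $\Lambda$ is the essential support of a compactly supported measure with strictly positive linearization.
\item[\rm(iii)] $\max\Lambda$ is a condensation point of $\Lambda$, or $\capa\Lambda=0$.
\end{enumerate}
\end{theorem}

The necessity of (iii) traces back to the following lemma.

\begin{lemma}\label{lma:zeros}
Let $\mu$ have nonnegative linearization, $K=\supp\mu$ and $b=\max K$. Let $\nu$ be a weak limit point of the normalized zero counting measures of the $P_n$. Then:
\begin{enumerate}
\item[\rm(i)] $\int\log(b-x)\,\mathrm{d}\nu(x)\geq\log\capa K$.
\item[\rm(ii)] $\nu([x,b])>0$ for every $x<b$.
\item[\rm(iii)] If $\nu$ has an atom, then it has an atom at $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_n$ be the orthonormal polynomials and $S$ the symmetric Jacobi operator, with off-diagonal entries $\alpha_n=\sqrt{\gamma_n}$. The zeros of $P_n$ are the eigenvalues of its upper left $n\times n$ corner $S_n$. By assumption, all matrices $p_l(S)$ have nonnegative entries. Below, $n$ tends to infinity along the subsequence defining $\nu$.

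(i) The positive sequence $(p_m(b))_m$ is a formal eigenvector of $p_l(S)$ with eigenvalue $p_l(b)$. Schur's test gives the standard bound $\max_K|p_l|=\|p_l(S)\|\leq p_l(b)$. Hence $P_n(b)\geq(\capa K)^n$, and the assertion follows from the upper semicontinuity of $\log(b-x)$.

(ii) Let $x_l$ be the largest zero of $p_l$, so $x_l\uparrow b$, and put $F_l(x)=\sum_{i<l}p_i(x_l)p_i(x)$. Here all $p_i(x_l)$ are positive, and by the Christoffel--Darboux formula $(x-x_l)F_l(x)$ is a positive multiple of $p_l(x)$. The vector $f_m=F_l(S)e_m$ is nonnegative and is supported in $\{i:|i-m|<l\}$. Moreover,
\begin{equation}\label{eq:testvector}
\|f_m\|\geq1,\qquad\langle(S-x_l)f_m,f_m\rangle\geq0.
\end{equation}
For $m=l-1,3l-1,5l-1,\ldots$, the supports are disjoint and not adjacent. By the min-max principle, $S_n$ has at least $\lfloor n/(2l)\rfloor$ eigenvalues $\geq x_l$. Thus $\nu([x_l,b])\geq1/(2l)$.

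(iii) Let $\nu(\{y\})=\delta>0$, fix an integer $L\geq8/\delta$, and put $c=\delta/(8L)$. Let $\tau>0$. Irreducible Jacobi matrices have simple eigenvalues. By compactness, there is an $\varepsilon>0$ such that a section of $S$ of size $L-1$ with two eigenvalues in $I=(y-\varepsilon,y+\varepsilon)$ must contain some $\alpha_i\leq\tau$.

For large $n$, the matrix $S_n$ has at least $\delta n/2$ eigenvalues in $I$. Delete every $L$th row and column, as well as an incomplete last section. By interlacing, the remaining sections, of which there are at most $n/L\leq\delta n/8$, have at least $\delta n/4$ eigenvalues in $I$ altogether. So at least $cn$ of them have two, and $\alpha_i\leq\tau$ for at least $cn$ indices $i<n$.

Replace all $\alpha_i\leq\tau$ by zero and call the result $S^\tau$; then $\|S-S^\tau\|\leq2\tau$. At least $cn$ diagonal blocks of $S^\tau$ lie within the first $n$ indices. If $m$ belongs to one of them, then $F_l(S^\tau)e_m$ is supported in this block and differs from $f_m$ by $O_l(\tau)$. By \eqref{eq:testvector}, the block has an eigenvalue $\geq x_l-O_l(\tau)$. Hence $S_n$ has at least $cn$ eigenvalues $\geq x_l-O_l(\tau)$. Letting $n\to\infty$, then $\tau\to0$ and finally $l\to\infty$, we get $\nu(\{b\})\geq c$.
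\end{proof}

\begin{proof}[Proof (``{\rm(i)} $\Rightarrow$ {\rm(iii)}'' in both theorems)]
Let $\capa K>0$. By Lemma~\ref{lma:zeros}~(i), $\nu(\{b\})=0$, so $\nu$ has no atoms by (iii). Each gap of $K$ contains at most one zero of $P_n$, so $\nu$ is supported in $K$. Now (ii) shows that $K\cap[x,b]$ is uncountable for every $x<b$.

If $\Lambda=K'$ has positive capacity, then so has $K$. Since $K\setminus K'$ is countable, $b$ is then the maximum of $\Lambda$ and a condensation point of $\Lambda$.
\end{proof}

The implications ``(ii) $\Rightarrow$ (i)'' are trivial. The rest of the paper is devoted to ``(iii) $\Rightarrow$ (ii)''.

\section{Polynomials of weakly coupled Jacobi matrices: auxiliary results}\label{sec:tools}

A \emph{chain} is a finite, possibly empty, tridiagonal matrix $A$, indexed by $0,\ldots,|A|-1$, with real diagonal, superdiagonal entries $1$ and subdiagonal entries $\gamma_i\geq0$. We write $\chi_A$ for its characteristic polynomial, $\sigma(A)$ for its spectrum and $t(A)=\max\sigma(A)$. The characteristic polynomials of the corners with indices $<m$ and $>n$ are denoted by $P_m^A$ and $\widetilde P_n^A$. They agree with those of the symmetric matrix with off-diagonal entries $\sqrt{\gamma_i}$, so their zeros are real and Cauchy interlacing applies. Two chains of equal size are \emph{$\varepsilon$-close} if their entries differ by less than $\varepsilon$.

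A nonempty chain with all $\gamma_i>0$ is a \emph{block}. A block has simple eigenvalues, and the zeros of $P_m^A$ and $\widetilde P_n^A$ $(0\leq m,n<|A|)$ are smaller than $t(A)$. Its \emph{weights} are the residues of $((z-A)^{-1})_{0,0}$. Distinct eigenvalues and positive weights with sum $1$ can be prescribed arbitrarily, and the block depends smoothly on them. A family of blocks is \emph{compact} if the sizes are bounded and the members of each size form a compact set.

The concatenation $A_1*A_2$ joins two chains by a superdiagonal entry $1$ and a subdiagonal entry $0$. Thus every chain is a \emph{word} whose \emph{letters} are blocks. The \emph{kernels} of $A$ are the rational functions
\begin{equation}\label{eq:kernel}
\kappa_A(m,n):=((z-A)^{-1})_{m,n}=\frac{P_m^A(z)\widetilde P_n^A(z)}{\chi_A(z)}\qquad(m\leq n).
\end{equation}
They have degree $-(n-m+1)$, and the transposed entry is $\gamma_{m+1}\cdots\gamma_n\kappa_A(m,n)$. We call $[m,n]$ the \emph{window}. Letters which do not meet the window cancel in \eqref{eq:kernel}. A letter $E$ lying strictly between the first and the last letter met by the window is called \emph{interior}; it contributes just the factor $1/\chi_E$.

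Let $f$ be a quotient of monic real polynomials, and expand $f=\sum_{i\leq\deg f}f_i(z-\eta)^i$ at infinity. We call $f$
\begin{itemize}
\item \emph{positive} if $f_{-1}>0$ or $\deg f<-1$ (this does not depend on $\eta$),
\item \emph{$\eta$-positive} if $f_i>0$ whenever $-1\leq i\leq\deg f$.
\end{itemize}
A monic polynomial $Q$ is \emph{positive} (\emph{$\eta$-positive}) \emph{on $A$} if $Q\kappa$ is so for all kernels $\kappa$ of $A$. For $f=Q\kappa_A(m,n)$ one has $f_{-1}=Q(A)_{m,n}$, which is the link to \eqref{eq:matrixentry}.

Clearly, $\eta$-positivity implies positivity, and it implies $\eta'$-positivity for $\eta'\geq\eta$. Expanding $1/(z-t)$ in powers of $z-\eta$, we obtain:
\begin{enumerate}
\item[(R)] Let $t\geq\eta$ and $x\leq t$. If $f$ is $\eta$-positive, then so are $f/(z-t)$ and $f\cdot(z-x)/(z-t)$. If $Q$ is monic with real zeros $<\eta$, then $Q/(z-t)$ is $\eta$-positive.
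\end{enumerate}

We shall often use the following fact, which we call \emph{stability}. Let $\deg Q=l$. The coefficients $f_i$, $i\geq-1$, of $Q\kappa_A(m,n)$ vanish if $n-m>l$. Otherwise, they are polynomials in the coefficients of $Q$ and in the entries of $A$ within distance $l$ of the window. So they are uniformly continuous on bounded sets, uniformly in $|A|$, $m$ and $n$. Moreover, such a window meets at most $l+1$ letters. In all classes of words below, the subwords with at most $l+1$ letters range over a finite union of compact sets. Therefore, positivity or $\eta$-positivity of a fixed $Q$ on such a class holds with a uniform lower bound. It persists under sufficiently small changes of $Q$ and of the entries of the words, including their vanishing subdiagonal entries.

\begin{lemma}\label{lma:product}
Let $Q_1,Q_2$ be monic with real zeros $<\eta$. If both are $\eta$-positive on $A$, then so is $Q_1Q_2$.
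\end{lemma}

\begin{proof}
The polynomial part of $Q(z)(z-A)^{-1}$ is $Q[z]:=(Q(z)-Q(A))(z-A)^{-1}$, and
\begin{equation*}
(Q_1Q_2)(A)=Q_1(A)Q_2(A),\qquad(Q_1Q_2)[z]=Q_1(z)Q_2[z]+Q_1[z]Q_2(A).
\end{equation*}
All factors on the right have nonnegative entries and nonnegative Taylor coefficients at $\eta$. Let $l_i=\deg Q_i$ and $0\leq n-m\leq l_1+l_2$. Any $k\in[m,n]$ with $k-m\leq l_1$ and $n-k\leq l_2$ contributes a positive term to the $(m,n)$ entry of the first product. In the second identity, a term of full degree with positive Taylor coefficients is given by $Q_1(z)Q_2[z]_{m,n}$ if $n-m<l_2$, and by $Q_1[z]_{m,n-l_2}Q_2(A)_{n-l_2,n}$ if $l_2\leq n-m<l_1+l_2$.
\end{proof}

\begin{lemma}\label{lma:move}
Let $A$ be a nonempty chain and $\varepsilon>0$. If the eigenvalues of $A$, counted with multiplicity, are moved sufficiently little to pairwise distinct real positions, then these positions form the spectrum of a block which is $\varepsilon$-close to $A$. If the eigenvalues of the first letter are not moved, then their weights in the new block can be taken arbitrarily close to their weights in that letter.
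\end{lemma}

\begin{proof}
Let $A(x,\gamma)$ arise from $A$ by moving the eigenvalues of the letters to the positions $x=(x_i)$, keeping the weights, and replacing the vanishing subdiagonal entries by $\gamma$. Let $x^0$ be the prescribed positions. Near $(x^0,0)$, the eigenvalues of $A(x,\gamma)$ are simple and depend smoothly on $(x,\gamma)$, and for $\gamma=0$ they equal $x$. The implicit function theorem gives $x(\gamma)\to x^0$ such that $A(x(\gamma),\gamma)$ has the eigenvalues $x^0$. Take $\gamma>0$ small. The residues at these fixed simple poles converge as $\gamma\to0$.
\end{proof}

The next lemma shows that, on short words, the largest eigenvalue decides the signs.

\begin{lemma}\label{lma:dominance}
Let $D\neq1$ and $g$ be monic with real zeros $\leq\eta_0$, and let $\eta_1>\eta_0$. Let $\mathcal{A}$ be a compact family of blocks $A$ with $t(A)\geq\eta_1$ and $|D|\leq D(\eta_0)$ on $\sigma(A)\cap(-\infty,\eta_0]$. Then, for fixed $s$ and all sufficiently large $\rho$, the polynomial $D^\rho g$ is $\eta_1$-positive on all words with at most $s$ letters from $\mathcal{A}$.
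\end{lemma}

\begin{proof}
Otherwise, take a sequence of counterexamples with $\rho\to\infty$. We may assume that the window is fixed and meets all letters, and that the letters converge in $\mathcal{A}$. Let $x_1\geq\cdots\geq x_N$ be the eigenvalues of the word, and let $\zeta_1\geq\cdots\geq\zeta_p$, $p<N$, be the zeros of the numerator in \eqref{eq:kernel}. By interlacing, $\zeta_i\leq x_i$. If $p\geq1$, then $x_1-\zeta_1$ is bounded away from zero because the limits of the letters are blocks. Hence
\begin{equation}\label{eq:subsets}
\kappa=\prod_{i\leq p}\Bigl(1+\frac{x_i-\zeta_i}{z-x_i}\Bigr)\prod_{i>p}\frac{1}{z-x_i}=\sum_I\frac{c_I}{\prod_{i\in I}(z-x_i)}
\end{equation}
with bounded $c_I\geq0$. The term of highest degree has $c_I=1$, and $c_I$ is bounded away from zero for some $I$ containing $1$.

Choose $\eta\in(\eta_0,\eta_1)$ different from the limits of the $x_i$. Write a denominator in \eqref{eq:subsets} as $YZ$, where $Y$ collects the zeros $<\eta$ and $Z$ the zeros $>\eta$. Divide: $D^\rho g=qY+e$ with $\deg e<\deg Y$. There is a $\theta<1$ such that $|D|\leq\theta D(\eta)$ on fixed small circles around the limits of the zeros of $Y$. By Hermite's integral formula for the remainder, the coefficients of $e$ are $O(\theta^\rho D(\eta)^\rho)$.

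For $\operatorname{Re}z\geq\eta$ we have $|D(z)|\geq D(\eta)$ and $|D(z)|\geq c(1+|z|)$. Therefore,
\begin{equation*}
|D(z)^\rho g(z)|\geq c'D(\eta)^\rho(1+|z|)^N>|e(z)|
\end{equation*}
for large $\rho$. So the monic real polynomial $q$ has all its zeros in $\operatorname{Re}z<\eta$, and its Taylor coefficients $q_i$ at $\eta$ are positive. Differentiating $q=(D^\rho g-e)/Y$, we also get $q_i\geq c''D(\eta)^\rho$ for $i\leq N$.

Now consider $D^\rho g/(YZ)=q/Z+e/(YZ)$. If $Z\neq1$, the second summand is $O(z^{-2})$, and the first is $\eta$-positive with $z^{-1}$-coefficient at least $q_{\deg Z-1}$. If $Z=1$, the polynomial part is $q$ and the $z^{-1}$-coefficient is $o(D(\eta)^\rho)$. Since $x_1>\eta$, every $I$ containing $1$ has $Z\neq1$. Summing over $I$, we see that $D^\rho g\kappa$ is $\eta$-positive for large $\rho$, a contradiction.
\end{proof}

\section{Strictly positive linearization on a prescribed set: the construction}\label{sec:construction}

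In this section, $K$ is compact and $b:=\max K\in K^*$. The Jacobi matrix will grow by appending many almost identical copies of a block $C$. The orthogonal polynomials then contain a high power of $\chi_C$, and this power has to be positive on everything appended later. The following notion collects what is needed.

A \emph{scheme} consists of a set $F\subseteq K$, a number $\eta<b$, blocks $C,B$ and a compact family $\mathcal{E}$ of blocks such that, with $D:=\chi_C$ and $\tau:=t(C)$, the following hold:
\begin{enumerate}
\item[(S1)] $K\setminus F$ consists of finitely many isolated points of $K$.
\item[(S2)] $\sigma(C)\subseteq K'$, and there is an $\eta_0\in[\tau,\eta)$ with $|D|\leq D(\eta_0)$ on $F\cap(-\infty,\eta_0]$.
\item[(S3)] $|B|=|C|$, $t(B)\geq\eta$ and $\sigma(B)\subseteq K^*\cap(\sigma(C)\cup[\eta,b))$. Moreover, $|\chi_B|<\chi_B(b)$ on $K^*\setminus\{b\}$.
\item[(S4)] Every $E\in\mathcal{E}$ satisfies $\sigma(E)\subseteq F$ and $\eta\leq t(E)<b$. For each $y\in F$ with $y\leq\eta$, there is an $E_y\in\mathcal{E}$ with $y\in\sigma(E_y)\subseteq K^*\cup\{y\}$.
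\end{enumerate}
The blocks $E_y$ will allow us to place an eigenvalue at any point of $F$. A \emph{site} is a $1\times1$ block $(x)$ with $x\in F\cap[\eta,b]$. A \emph{tail} is a possibly empty word made of copies of $B$, sites and at most one letter from $\mathcal{E}$.

\begin{lemma}\label{lma:power}
For every scheme, there is an $r_0\in\mathbb{N}$ such that $D^{r_0}$ is $\eta$-positive on all tails.
\end{lemma}

\begin{proof}
By (S3), $\Phi:=D/\chi_B$ is a nonempty product of factors $(z-x)/(z-\xi)$ with $x<\eta\leq\xi$. In particular, $\Phi=1+c/z+O(z^{-2})$ with $c>0$. Let $\kappa$ be a kernel of a tail with $s$ interior copies of $B$. By (R), we may discard the interior sites. Then
\begin{equation*}
D^r\kappa=D^{r-s}\kappa_0\,\Phi^s,
\end{equation*}
where $\kappa_0$ is a kernel of a tail with at most three letters. By Lemma~\ref{lma:dominance} and (R), there is a $\rho_0$ such that this function is $\eta$-positive whenever $r-s\geq\rho_0$. If $r<s$, its degree is less than $-1$.

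If $0\leq r-s<\rho_0$, then $f=D^{r-s}\kappa_0$ has degree bounded from above and bounded coefficients $f_i$, $i\geq-1$. For $0\leq j\leq\deg f+1$, the coefficient of $(z-\eta)^{\deg f-j}$ in $f\Phi^s$ is therefore $(cs)^j/j!+O(s^{j-1})$. As $s>r-\rho_0$, it is positive once $r$ is large.
\end{proof}

Let $\mathcal{U}:=\{P_i^CP_j^C:0\leq i,j<|C|\}$. A chain $W$ \emph{fits} the scheme if $K\setminus F\subseteq\sigma(W)\subseteq K\cap(-\infty,\tau)$ and if the following hold for all tails $T$, all $r,s\geq0$ and all $u\in\mathcal{U}$:
\begin{enumerate}
\item[(W1)] For $0\leq l<|W|$, the function $P_l^W\kappa$ is positive for every kernel $\kappa$ of $W*C^{*s}*T$ whose window $[m,n]$ has $m\geq l$.
\item[(W2)] $\chi_Wu$ is positive on $C^{*s}*T$.
\item[(W3)] $\chi_WuD^r$ is $\eta$-positive on $T$.
\end{enumerate}
By Lemmas~\ref{lma:product} and~\ref{lma:power}, it suffices to check (W3) for $r<r_0$. So only finitely many polynomials are involved, and by stability (W1) to (W3) persist under small changes of $W$.

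\begin{lemma}\label{lma:start}
There are a scheme and a chain $W$ fitting it which is a block or empty.
\end{lemma}

\begin{proof}
Let $\tau=\min K'$. Choose $\eta,\xi\in K^*$ with
\begin{equation*}
\min K^*<\eta<\tfrac12(\min K^*+b),\qquad\eta<\xi<b,
\end{equation*}
and choose $\eta_0\in(\tau,\eta)$. Put $C=(\tau)$, $B=(\eta)$ and $F=K\cap[2\tau-\eta_0,\infty)$. For $y\in F$ with $y\leq\eta$, let $E_y$ be the $2\times2$ block with eigenvalues $y,\xi$ and both diagonal entries equal to $(y+\xi)/2>\tau$. This is a scheme.

Let $W$ be the word of $1\times1$ blocks listing $K\setminus F$ in increasing order. The polynomial $z-x$ is $\eta$-positive on every chain whose diagonal entries exceed $x$. So (W1) to (W3) follow from Lemma~\ref{lma:product}; in (W1), the first $l$ letters do not meet the window. If $W$ is nonempty, Lemma~\ref{lma:move} turns it into a block with the same spectrum.
\end{proof}

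The central step is the following.

\begin{proposition}\label{prp:step}
Let $W$ be a block or empty, let it fit a scheme, and let $\delta>0$. Then there is a longer block $W'$ which fits a new scheme and has the following properties:
\begin{enumerate}
\item[\rm(i)] $\sigma(W')$ contains $\sigma(W)$ and is $\delta$-dense in $K$.
\item[\rm(ii)] The upper left $|W|\times|W|$ corner of $W'$ is $\delta$-close to $W$, and the weights at the points of $\sigma(W)$ change by less than $\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Primes will mark the data of the new scheme.

\medskip
\textit{Step 1: admissible perturbations.} Let $N$ exceed the degrees of $D^{r_0}$ and of the polynomials in (W1) to (W3) with $r<r_0$. A \emph{model} is a word made of copies of $B$, sites and letters from $\mathcal{E}$ in which any two letters from $\mathcal{E}$ are separated by at least $N$ other letters. A window relevant to one of these polynomials meets at most one letter from $\mathcal{E}$. Hence (W1), (W2), (W3) for $r<r_0$, and Lemma~\ref{lma:power} hold with models in place of tails.

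By stability, there is an $\varepsilon>0$ such that they hold for all chains which are $\varepsilon$-close to a model. We call these chains \emph{admissible}. By Lemma~\ref{lma:product},
\begin{equation}\label{eq:robust}
\text{(W1) to (W3) hold for all admissible $T$ and all $r,s\geq0$.}
\end{equation}
It is essential that $\varepsilon$ does not depend on $r$.

For $y\in F$, put $\Pi_y=(y)$ if $y\geq\eta$, and $\Pi_y=E_y*B^{*N}$ otherwise. A \emph{pattern} is a concatenation of copies of $B$ and words $\Pi_y$. Every pattern is a model. A block $A$ is \emph{good} if
\begin{itemize}
\item $\sigma(A)\subseteq F$, $t(A)\geq\eta$, and $A$ is $\varepsilon$-close to a pattern;
\item $\chi_A=(z-t(A))\chi_{A^\flat}$, where $A^\flat$ is empty or is a block which is $\varepsilon$-close to a pattern.
\end{itemize}
Sites are good, and words in good blocks are admissible. Applying Lemma~\ref{lma:move} to $\Pi$ and to $\Pi*(t)$, we obtain:
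\begin{enumerate}
\item[(G)] Let $\Pi$ be a pattern, and let $t\in F\cap[\eta,b]$ exceed its eigenvalues. If these are moved sufficiently little to distinct points of $F$, then together with $t$ they form the spectrum of a good block.
\end{enumerate}

\medskip
\textit{Step 2: the new scheme.} Let $G=\chi_B$. All but countably many points of $K^*$ are limits of $K^*$ from the left. Choose such a point $\tau'\in(b-\delta/2,b)$ which exceeds $t(B)$ and all $t(E)$, $E\in\mathcal{E}$. By (S3), and since $G$ increases on $[t(B),b]$, we may take it so close to $b$ that
\begin{equation}\label{eq:Gdominates}
|G|\leq G(\tau')\quad\text{on }K^*\cap(-\infty,\tau'].
\end{equation}
Choose $\tau'<\eta_0'<\eta'<\xi<b$ with $\xi\in K^*$, and choose $\theta<1$ with $G(\tau')<\theta G(\eta_0')$. The compact set
\begin{equation*}
Z:=\{y\in K':y\leq\tau',\ |G(y)|\geq\theta G(\eta_0')\}
\end{equation*}
does not meet $K^*$, so it is countable and has capacity zero. Hence there are finite sets $Z_M\subseteq Z$ such that, as $M\to\infty$,
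\begin{equation}\label{eq:fekete}
|Z_M|=o(M),\qquad\sup_{y\in Z}\prod_{x\in Z_M}|y-x|^{1/M}\to0.
\end{equation}
Indeed, take $Z_M=Z$ if $Z$ is finite. Otherwise, take the zeros of $q_p$, where $p/M\to0$ sufficiently slowly.

Let $\Pi$ be the concatenation of $B^{*M}$ and the $\Pi_y$ with $y\in Z_M$. Put $\Delta=(z-\tau')\chi_\Pi$. Then $\Delta/G^M$ is a polynomial of degree $h$ with $1\leq h=o(M)$. Its zeros lie in $[\min K,\tau']$ and include $Z_M$. We claim that for large $M$
\begin{align}
\label{eq:newC}|\Delta|&<\Delta(\eta_0')&&\text{on }K'\cap(-\infty,\tau'],\\
\label{eq:newB}|G(y)^M(y-\xi)^h|&<G(b)^M(b-\xi)^h&&\text{for }y\in K^*\setminus\{b\}.
\end{align}
In \eqref{eq:newC}, the quotient of the two sides is at most $\theta^Me^{o(M)}$ outside $Z$, and it tends to zero uniformly on $Z$ by \eqref{eq:fekete}. In \eqref{eq:newB}, the quotient is at most $(G(\xi)/G(b))^Me^{o(M)}$ for $y\leq\xi$ by \eqref{eq:Gdominates}, and the left-hand side increases on $[\xi,b]$. Fix such an $M$. Both inequalities persist under small real movements of the zeros; for \eqref{eq:newB}, use monotonicity near $b$.

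Choose $\eta'<\xi_1<\cdots<\xi_h<b$ in $K^*$ close to $\xi$. Keep the eigenvalues $y\in Z_M$ of $\Pi$ fixed. All others lie in $K^*$; move them slightly to distinct points of $K^*$. By (G) with $t=\tau'$, we get a good block $C'$. Next, apply (G) to $B^{*M}*(\xi_1)*\cdots*(\xi_{h-1})$ and $t=\xi_h$, using the \emph{same} new positions for the eigenvalues of $B^{*M}$ and keeping the $\xi_i$. We get a good block $B'$, which satisfies (S3) by \eqref{eq:newB}.

Let $D'=\chi_{C'}$. By \eqref{eq:newC}, the compact set
\begin{equation*}
\Sigma_0:=\{y\in F:y\leq\tau',\ |D'(y)|\geq D'(\eta_0')\}
\end{equation*}
does not meet $K'$, so it is finite. With $F':=F\setminus\Sigma_0$, we have (S1) and (S2).

For $y\in F'$ with $y\leq\eta'$, apply (G) to $\Pi_y$ and $t=\xi$. This gives a good block whose eigenvalues are $y$ and points of $K^*$. Move only the eigenvalue $y$ within a small closed neighborhood in $F'$, keeping the weights of this block $A$ and of $A^\flat$. We obtain a compact family of good blocks. Finitely many such neighborhoods cover $F'\cap(-\infty,\eta']$, and the union $\mathcal{E}'$ of the corresponding families satisfies (S4). The new scheme is complete, and all its letters are good.

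We need one more block. Choose a finite set $\Sigma\subseteq(F\cap(-\infty,\tau'))\setminus\sigma(W)$ such that $\Sigma\cup\sigma(W)$ contains $\Sigma_0$ and is $\delta$-dense in $K$. Apply (G) to the concatenation of the $\Pi_y$, $y\in\Sigma$, with a point $t\in K^*$ slightly below $\tau'$. We get a good block $X$ with
\begin{equation*}
\Sigma\subseteq\sigma(X)\subseteq\Sigma\cup K^*,\qquad t(X)<\tau'.
\end{equation*}

\medskip
\textit{Step 3: absorbing a factor.} Let $\mathcal{A}$ be a compact family of good blocks with $t(A)\geq\eta_1\geq\eta$ for all $A\in\mathcal{A}$, and let $g$ be monic with real zeros $<\eta_1$. We claim that \emph{for all large $R$, the polynomial $\chi_WD^Rg$ is $\eta_1$-positive on all words in $\mathcal{A}$.}

For windows meeting at most $\deg g+1$ letters, this follows from Lemma~\ref{lma:dominance}. To apply it, increase $\eta_0$ to the largest zero of $g$ if necessary; the inequality in (S2) remains true.

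Any other window has at least $\deg g$ interior letters. Assign distinct interior letters $A_i$ to the zeros $x_i$ of $g$. Then
\begin{equation*}
g\kappa=\kappa^\flat\prod_i\frac{z-x_i}{z-t(A_i)},
\end{equation*}
where $\kappa^\flat$ is a kernel of the word in which each $A_i$ is replaced by $A_i^\flat$. This word is admissible, so $\chi_WD^R\kappa^\flat$ is $\eta$-positive by \eqref{eq:robust}. Now (R) proves the claim.

We fix $R\geq1$ such that the conclusion holds in the following finitely many cases. In each of them, $\mathcal{A}$ contains $B'$, $\mathcal{E}'$ and the new sites.
\begin{enumerate}
\item[(a)] $g=P_i^X$ with $i<|X|$; here $\eta_1=t(X)$, and $\mathcal{A}$ also contains $C'$ and $X$.
\item[(b)] $g=\chi_Xu$ with $u\in\mathcal{U}'$; here $\eta_1=\tau'$, and $\mathcal{A}$ also contains $C'$.
\item[(c)] $g=\chi_Xu(D')^r$ with $u\in\mathcal{U}'$ and $r<r_0'$; here $\eta_1=\eta'$.
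\end{enumerate}

\medskip
\textit{Step 4: extending $W$.} Since $\tau\in K'$, there are points $\tau_1<\cdots<\tau_R$ in $K\setminus(\sigma(W)\cup\Sigma)$ arbitrarily close to $\tau$. Let $C_j$ arise from $C$ by moving its largest eigenvalue to $\tau_j$, and put
\begin{equation*}
W^0:=W*C_1*\cdots*C_R*X.
\end{equation*}
We show that $W^0$ fits the new scheme if the $\tau_j$ are sufficiently close to $\tau$. The conditions on its spectrum are clear. By stability, every positivity statement which holds for $C_1=\cdots=C_R=C$ persists. In this way, (b) and (c) give the new conditions (W2) and (W3).

For the new condition (W1), we have to consider the chains $W*C_1*\cdots*C_R*V$, where $V=X*(C')^{*s'}*T'$ with a new tail $T'$. Each such $V$ is admissible. The case $l<|W|$ is covered by \eqref{eq:robust}, and the case $l\geq|W|+R|C|$ by (a). So let
\begin{equation*}
l=|W|+r|C|+i,\qquad0\leq r<R,\quad0\leq i<|C|.
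\end{equation*}
First take all $C_j=C$, so that $P_l^{W^0}=\chi_WD^rP_i^C$. Let the window meet $s$ copies of $C$. There are three cases.

\textit{Case 1: the window ends in $V$.} If $s=0$, use (W3) in the form \eqref{eq:robust}. If $s>0$, then
\begin{equation*}
P_l^{W^0}\kappa=\chi_WuD^{r-s}\kappa_V(0,n')
\end{equation*}
for some $u\in\mathcal{U}$ and some $n'$. This is positive by (W3) if $s\leq r$, and by (W2), applied to $C^{*(s-r)}*V$, if $s>r$.

\textit{Case 2: the window ends before $V$, and $s>r$.} Then $P_l^{W^0}\kappa$ is the product of $\chi_Wu$, $u\in\mathcal{U}$, and a kernel of $C^{*(s-r)}$ starting at the first index. It is positive by (W2).

\textit{Case 3: the window ends before $V$, and $s\leq r$.} Here we use the actual blocks $C_j$. The window meets $C_p,\ldots,C_{p+s-1}$, where $p>r$ because $m\geq l$. The eigenvalues common to all $C_j$ cancel from the denominator, and
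\begin{equation*}
P_l^{W^0}\kappa=\frac{Q(z)\prod_{j=1}^r(z-\tau_j)}{\prod_{j=p}^{p+s-1}(z-\tau_j)}.
\end{equation*}
The monic polynomial $Q$ is a product of $\chi_W$, a power of $D/(z-\tau)$ and characteristic polynomials of proper corners of the $C_j$. If the $\tau_j$ are close to $\tau$, its zeros are smaller than $\tau_1$. Hence all zeros of the numerator are smaller than $\tau_p$, and the function is positive by (R) with $\tau_p$ in place of $\eta$.

So $W^0$ fits the new scheme. Finally, keep the eigenvalues of $W$, the $\tau_j$ and the eigenvalues $\Sigma$ of $X$ fixed. All other eigenvalues of $W^0$ lie in $K'$, so they can be moved slightly within $K$ until all eigenvalues are distinct. Lemma~\ref{lma:move} and stability give the required block $W'$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:support}, ``{\rm(iii)} $\Rightarrow$ {\rm(ii)}'')]
Lemma~\ref{lma:start} and repeated application of Proposition~\ref{prp:step} give blocks $W_1,W_2,\ldots$ of increasing size. The following finitely many numbers are positive:
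\begin{itemize}
\item the subdiagonal entries and the weights of $W_k$;
\item the numbers $P_l^{W_k}(W_k)_{m,n}$ with $l\leq m\leq n\leq l+m$ and $n+l<|W_k|$, by (W1).
\end{itemize}
In the passage to $W_{k+1}$, choose $\delta\leq2^{-k}$ so small that each of them retains at least the fraction $1-2^{-k}$ of its value.

Then $W_k$ converges entrywise to a bounded infinite tridiagonal matrix $J$ with positive subdiagonal entries. Let $\mu$ be the corresponding orthogonalization measure. By \eqref{eq:matrixentry}, it has strictly positive linearization. The probability measures given by the weights of $W_k$ are supported in $K$, and they converge weakly to $\mu$ because their moments converge. Hence $\supp\mu\subseteq K$, and each point of $\bigcup_k\sigma(W_k)$ is an atom of $\mu$. This union is dense in $K$, so $\supp\mu=K$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:essential}, ``{\rm(iii)} $\Rightarrow$ {\rm(ii)}'')]
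Let $\max\Lambda\in\Lambda^*$. Enumerate the isolated points of $\Lambda$ as $y_1,y_2,\ldots$, and adjoin the points $y_j-2^{-j-i}$, $i\in\mathbb{N}$. The resulting compact set $K$ satisfies $K'=\Lambda$ and $\max K=\max\Lambda\in K^*$, so Theorem~\ref{thm:support} applies. The case $\capa\Lambda=0$ is treated in the appendix.
\end{proof}

\appendix

\section{Essential supports of capacity zero}

Let $\capa\Lambda=0$ and $b=\max\Lambda$. We run the construction of Section~\ref{sec:construction} in a simpler form. The eigenvalues need no longer lie in a given set, and the block $B$ is not needed.

A scheme now consists of a number $\eta<b$, a block $C$ and a compact family $\mathcal{E}$ of $2\times2$ blocks with spectra $\{y,b\}$, $y\in\Lambda\cap(-\infty,\eta]$, containing a block $E_y$ for each such $y$. We put $F=\Lambda\cup[\eta,b]$ and require the existence of $\eta_0$ as in (S2). Tails consist of sites and at most one letter from $\mathcal{E}$. Lemma~\ref{lma:power} holds, with $s=0$ in its proof. A chain $W$ fits if its eigenvalues are smaller than $\tau$ and (W1) to (W3) hold. We start with $\tau<\eta<\min\Lambda$, $C=(\tau)$ and empty $W$ and $\mathcal{E}$.

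In Step 1, define models, $N$, $\varepsilon$ and admissible chains as before. By compactness, there is a $b_0\in(\max\{\eta,b-\delta\},b)$ such that moving the eigenvalue $b$ of any $E_y$ to $b_0$ gives a block $\widehat E_y$ which is $\varepsilon/2$-close to $E_y$. For $y<\eta$, use $\Pi_y=\widehat E_y*(b_0)^{*N}$. Define good blocks with $\varepsilon/2$ in place of $\varepsilon$. Then words in good blocks are admissible, and (G) holds.

In Step 2, choose $b_0<\tau'<\eta_0'<\eta'<b$ and put $Z=\Lambda\cap(-\infty,\tau']$. Let $Z_p$ be the zero set of the $p$th Fekete polynomial of $Z$, or $Z_p=Z$ if $Z$ is finite. Let $\Pi$ be the concatenation of the $\Pi_y$ with $y\in Z_p\setminus\{\tau'\}$. The polynomial $\Delta=(z-\tau')\chi_\Pi$ vanishes on $Z_p$ and has degree $O(p)$. Since $\capa Z=0$, we have $|\Delta|<\Delta(\eta_0')$ on $Z$ for large $p$. Separating the copies of $b_0$ slightly, we obtain $C'$ from (G).

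We obtain $X$ in the same way, from a finite $\delta$-dense subset of $\Lambda\cap(-\infty,\tau')$ and a number $t$ slightly below $\tau'$. The family $\mathcal{E}'$ consists of $\mathcal{E}$ and, for $y\in\Lambda\cap[\eta,\eta']$, of the blocks with spectrum $\{y,b\}$ and a fixed small weight at $b$. The latter are close to $(y)*(b)$ and hence good.

The old letters from $\mathcal{E}$ need not be good. However, Steps 3 and 4 are only needed for subwords of $X*(C')^{*s}*T'$, where $T'$ is a new tail. Such a word contains at most one old letter from $\mathcal{E}$, and this letter lies in $T'$. The word is admissible because every $\widehat E_y$ in a pattern is followed by $N$ sites. It stays admissible if good letters $A$ are replaced by $A^\flat$. So Step 3 applies to these words, with $\deg g+2$ in place of $\deg g+1$ and with only good letters assigned to the zeros of $g$. Step 4 is unchanged, except that the eigenvalues of the $C_j$ and of $X$ may now be moved freely by less than $\delta$.

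Passing to the limit as before, we obtain a measure $\mu$ with strictly positive linearization whose support is the closure of $\bigcup_k\sigma(W_k)$. The spectra of $C'$ and $X$ lie within distance $\delta$ of $\Lambda$, and every point of $\Lambda$ lies within distance $\delta$ of $\sigma(X)$. Hence the disjoint finite sets $\sigma(W_{k+1})\setminus\sigma(W_k)$ converge to $\Lambda$ in the Hausdorff metric. Therefore $(\supp\mu)'=\Lambda$, which completes the proof of Theorem~\ref{thm:essential}.\qed

\end{document}
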